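\documentclass[12pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eq}{\mathbf{e}_q}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assump}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{On singular control for L\'evy processes without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

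\begin{abstract}
Noba and Yamazaki proved that a barrier strategy minimizes discounted running and controlling costs for a L\'evy process with exponential moments and a convex running cost of polynomial growth. We treat an arbitrary L\'evy process and an arbitrary nonnegative lower semicontinuous running cost. Whenever the value is finite, the least control that keeps the process in the closure of the waiting region exists and is optimal. The same holds in every dimension for submodular costs. On the line, we also give exact conditions for this strategy to be a barrier strategy, and show that in general it can have infinitely many bands.
\\
\noindent\small{AMS 2020 Subject Classifications: Primary 60G51; Secondary 93E20, 90B05}
\end{abstract}

\maketitle

\section{Introduction}

A controller observes a L\'evy process $X$ and may add to it a nondecreasing process $R$. She pays $C$ per unit of control, together with a running cost at rate $f(X_t+R_t)$, and both are discounted at rate $q>0$. The general expectation in singular control is that she should do just enough to keep the state in the closure of the \emph{waiting region}, the set of states from which every immediate intervention is strictly suboptimal. This paper proves that principle with no condition on the jumps or moments of $X$ and, on the line, with no condition on the shape of $f$.

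Yamazaki \cite{Yam} solved the problem for spectrally negative $X$ under a convexity-type assumption. Noba and Yamazaki \cite[Theorem 2 and Section 5]{NY} allowed jumps of both signs. They assume that $X$ has exponential moments and that $f$ is convex and of polynomial growth, with $f'_+(-\infty)<-Cq<f'_+(\infty)$. They prove that it is optimal to reflect at
\begin{equation}\label{bstar}
b^*:=\inf\{b:\rho(b)+C\geq0\},\qquad \rho(b):=q^{-1}\E[f'_+(b+S)],
\end{equation}
where $S$ is the supremum of $X$ up to an independent exponential time of rate $q$. Convex problems can also be approached through the representation theorem of Bank and El Karoui \cite{BE}, or through Gittins indices as in Sexton \cite{Sex}. Recently, Mordecki, Muler and Oli\'u \cite{MMO} extended \cite{NY} to state-dependent unit costs and exponentially bounded $f$, still under exponential moments. For a constant unit cost, and in our orientation, they require $\rho+C$ to be negative and nondecreasing to the left of a root, and nonnegative to its right.

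These are all sufficient conditions for a single barrier. Strategies with several bands are familiar from dividend problems with one-sided jumps \cite{APP,AM}, and Saarinen \cite{Saa} gives an exact barrier criterion for diffusions without running cost. For nonconvex monotone follower problems, compactness gives optimal controls in a weak formulation \cite{LZ}. In higher dimensions, optimal controls have been identified with reflections for certain diffusions with convex costs; see \cite{DF2,Kru}.

We obtain the following results.
\begin{enumerate}
\item Let $X$ be any L\'evy process, let $f\geq0$ be lower semicontinuous, let $C>0$, and suppose that the value is finite. Then the least control keeping the state in the closure $D^*$ of the waiting region is optimal (Theorem \ref{main}). This holds in $\R^d$ for submodular $f$, a condition that is void for $d=1$. For almost every $C$ it is the only optimal control.
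\item For $d=1$, under a mild additional assumption, we give a necessary and sufficient condition for a barrier to be optimal (Theorem \ref{barrier}). It suffices that $b\mapsto\E[f(b+S)]+Cqb$ decreases and then increases. In particular, the theorem of \cite{NY} holds without its moment and growth conditions (Corollary \ref{convex}). For superlinear $f$, barriers are optimal for every $C\in\R$ exactly when $b\mapsto\E[f(b+S)]$ is convex (Corollary \ref{allC}).
\item General closed sets cannot be avoided in (i). For each integrable $X$, the closure of any open set that is bounded below and contains a half-line equals $D^*$ for some smooth Lipschitz $f$ (Theorem \ref{sharp}).
\end{enumerate}

In this generality the value function $v$ may be discontinuous and the boundary of $D^*$ may be a Cantor set, so the usual verification by It\^o's formula is unavailable. Let $p(y)$ be the least point of $D^*$ above $y$, and let $\cL$ be the generator of $X$. The variational inequality contains the upper bound $(q-\cL)v\leq f$. Our main tool is a lower bound that holds on the whole space, in an integrated sense:
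\begin{equation}\label{idea}
(q-\cL)v\geq f\circ p.
\end{equation}
We apply it to the strategy that moves the state by $p$ at the times of a grid. As the grid is refined, the controlled processes increase to the reflected process, and their images under $p$ are squeezed to the same limit. Fatou's lemma then gives optimality.

Several ingredients are borrowed. The lattice arguments go back to Topkis \cite{Top} and were used for monotone follower games in \cite{DF1}. The description of a reflection as a least element is standard in queueing theory \cite{Rei}, and our approximation is an order-theoretic version of Moreau's catching-up scheme \cite{Mor}. Section \ref{sec_barrier} uses the known fact that expected suprema are excessive; see \cite{CS}.

Section \ref{sec_prelim} sets up the problem. Section \ref{sec_refl} constructs the candidate strategy, and Section \ref{sec_ver} proves that it is optimal. Sections \ref{sec_barrier} and \ref{sec_sharp} treat the barrier and non-barrier cases, and Section \ref{sec_concl} contains closing comments. Two technical proofs are in the appendix.

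\section{Preliminaries}\label{sec_prelim}

\subsection{Problem}
Let $X$ be a L\'evy process in $\R^d$ with $X_0=0$. Its completed natural filtration $(\cF_t)_{t\geq0}$ is right-continuous, and $\cF_0$ is trivial. Inequalities between vectors and the operations $\wedge,\vee$ are coordinatewise, and $\one:=(1,\dots,1)$.

A \emph{strategy} $\pi$ is an adapted, right-continuous, nondecreasing process $R^\pi$ with values in $[0,\infty)^d$, with $R^\pi_{0-}:=0$. For a starting point $x$, the controlled process is $U^\pi_t:=x+X_t+R^\pi_t$. Given $q>0$, its cost is
\begin{align*}
v_\pi(x)&:=\E\Big[\int_0^\infty e^{-qt}f(U^\pi_t)\diff t+\int_{[0,\infty)}e^{-qt}C\cdot\mathrm{d}R^\pi_t\Big]\\
&\phantom{:}=\E\Big[\int_0^\infty e^{-qt}\big(f(U^\pi_t)+qC\cdot R^\pi_t\big)\diff t\Big].
\end{align*}
The value function is $v(x):=\inf_\pi v_\pi(x)$, and $\pi$ is \emph{optimal from $x$} if $v_\pi(x)=v(x)$.

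\subsection{Standing assumptions}
The following is in force unless we say otherwise.

\begin{assump}\label{A1}
\begin{enumerate}
\item The function $f:\R^d\to[0,\infty]$ is lower semicontinuous, and $C\in(0,\infty)^d$.
\item The function $f$ is submodular: $f(y\wedge z)+f(y\vee z)\leq f(y)+f(z)$ for all $y,z$.
\item We have $v(x)<\infty$ for all $x$.
\end{enumerate}
\end{assump}

Every function on $\R$ satisfies (ii). For $d\geq2$, examples are $\sum_if_i(y_i)+\sum_{i<j}f_{ij}(y_i-y_j)$ with $f_i$ of any shape and $f_{ij}$ convex. Infinite values of $f$ encode state constraints.

\begin{remark}\label{normal}
The sign conditions are a normalization. Suppose that $\E|X_1|<\infty$, that $C\in\R^d$, and that $f(y)\geq a\cdot y+k$ with $a+qC\in(0,\infty)^d$. As in \cite{NY}, admit the strategies for which $\E\int_0^\infty e^{-qt}(|f(U^\pi_t)|+|R^\pi_t|)\diff t<\infty$. These are exactly the strategies of finite cost for
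\[
\tilde f(y):=f(y)-a\cdot y-k\geq0,\qquad \tilde C:=C+a/q\in(0,\infty)^d.
\]
The two costs differ by $(a\cdot x+k)/q+a\cdot\E[X_1]/q^2$, which does not depend on $\pi$. In the setting of \cite{NY}, $f$ has a supporting line of slope $a>-Cq$, and $R\equiv0$ has finite cost. That setting is therefore covered by Assumption \ref{A1}.
\end{remark}

\section{Reflection strategies}\label{sec_refl}

\subsection{Reflection in a closed set}
Call a closed set $D\subset\R^d$ \emph{reflecting} if, for every $y\in\R^d$, the set $\{z\in D:z\geq y\}$ has a least element $p(y)$. For $d=1$ this only means that $D$ is unbounded above. The map $p$ is nondecreasing, hence locally bounded. If $y_k\to y$, every limit point of $p(y_k)$ lies in $D$ and above $y$, hence above $p(y)$. So the coordinates of $p$ are lower semicontinuous, and $p$ is Borel.

Fix $x\in\R^d$ and $n\geq1$, and put $t_k:=k2^{-n}$. Define a strategy $R^n$, constant on each $[t_k,t_{k+1})$, by
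\begin{equation}\label{scheme}
V_k:=x+X_{t_k}+R^n_{t_{k-1}},\qquad R^n_{t_k}:=R^n_{t_{k-1}}+p(V_k)-V_k,\qquad k\geq0,
\end{equation}
where $R^n_{t_{-1}}:=0$. Thus $U^n:=x+X+R^n$ satisfies $U^n_{t_k}=p(V_k)$. Set
\[
R^D_t:=\lim_{s\downarrow t}\,\sup_nR^n_s\in[0,\infty]^d,\qquad U^D:=x+X+R^D.
\]
The process $R^D$ is adapted, nondecreasing and right-continuous.

\begin{lemma}\label{least}
The following hold path by path.
\begin{enumerate}
\item We have $R^n\leq R^{n+1}$. Moreover, $R^D\leq r$ for every nondecreasing right-continuous $r\geq0$ such that $x+X_t+r_t\in D$ for all $t$.
\item If $R^D$ is finite, then $U^D_t\in D$ for all $t$. For all but countably many $t$, both $U^n_t$ and $p(U^n_t)$ converge to $U^D_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r\geq0$ be nondecreasing with $x+X_{t_k}+r_{t_k}\in D$ for all $k$. If $R^n_{t_{k-1}}\leq r_{t_k}$, this point of $D$ lies above $V_k$, hence above $p(V_k)$, so $R^n_{t_k}\leq r_{t_k}$. By induction $R^n\leq r$. The choice $r=R^{n+1}$ gives the first claim, and passing to the limit gives the second.

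(ii) Let $R^\infty:=\lim_nR^n$. As $D$ is closed, $x+X_s+R^\infty_s\in D$ for every dyadic $s$. Letting $s\downarrow t$ shows that $U^D_t\in D$. Since $U^n_t\leq U^D_t$, it follows that
\[
U^n_t\leq p(U^n_t)\leq U^D_t.
\]
Finally, $U^n_t\to U^D_t$ at every continuity point of the monotone function $R^\infty$.
\end{proof}

When $R^D$ is a.s.\ finite, we call it the \emph{reflection strategy} $\pi^D$. It is the least strategy that keeps the state in $D$. By minimality, after any time $s$ it stays constant up to the first exit of $U^D_s+X_t-X_s$ from $D$. For $D=[b,\infty)$ it is the barrier strategy
\[
R^b_t:=\Big(b-x-\inf_{s\leq t}X_s\Big)^+,
\]
whose cost we denote by $v_b(x)$. For a union of intervals it is a band strategy, which sends the state to the upper end of any gap that it enters.

\subsection{The waiting region}
Define
\[
w(x):=v(x)+C\cdot x,\qquad \cW:=\{y:w(z)>w(y)\text{ for all }z\geq y,\ z\neq y\},\qquad D^*:=\overline{\cW}.
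\]

\begin{lemma}\label{exist}
The function $w$ is nondecreasing, submodular and lower semicontinuous, and $w(x-\delta\one)\uparrow w(x)$ as $\delta\downarrow0$. An optimal strategy exists from every $x$.
\end{lemma}

\begin{proof}
For a nondecreasing process $Y$ that is bounded below by a constant, put
\[
J(Y):=\E\Big[\int_0^\infty e^{-qt}\big(f(X_t+Y_t)+qC\cdot Y_t\big)\diff t\Big].
\]
Writing $Y=x+R^\pi$, we see that
\begin{equation}\label{wJ}
w(x)=\inf\{J(Y):Y\geq x\text{ is adapted, nondecreasing and right-continuous}\}.
\end{equation}
Hence $w$ is nondecreasing. Assumption \ref{A1}(ii) gives
\begin{equation}\label{sub}
J(Y\wedge Y')+J(Y\vee Y')\leq J(Y)+J(Y'),
\end{equation}
and so $w$ is submodular.

Let $x_n:=x-n^{-1}\one$, and choose $Y^n\geq x_n$ as in \eqref{wJ} with $J(Y^n)\leq w(x_n)+2^{-n}$. For $m\geq n$ put $Z^{n,m}:=Y^n\wedge\dots\wedge Y^m\geq x_n$. Since $Z^{n,m}\vee Y^{m+1}\geq x_{m+1}$, \eqref{sub} yields
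\[
J(Z^{n,m+1})\leq J(Z^{n,m})+J(Y^{m+1})-w(x_{m+1})\leq J(Z^{n,m})+2^{-m-1}.
\]
By lower semicontinuity of $f$ and Fatou's lemma, $Z^n:=\inf_{m\geq n}Y^m$ satisfies $J(Z^n)\leq w(x_n)+2^{1-n}$.

The processes $Z^n$ increase to an adapted nondecreasing process $Y\geq x$. As $f\geq0$, monotone convergence gives $\E\int_0^\infty qe^{-qt}C\cdot Y_t\diff t\leq w(x)$, so $Y$ is a.s.\ finite. A second use of Fatou's lemma gives
\[
J(Y)\leq\lim_nw(x_n)\leq w(x).
\]
Replacing $Y_t$ by $Y_{t+}$ preserves adaptedness and does not change $J(Y)$. Hence both inequalities are equalities, and $Y_{t+}-x$ is an optimal strategy.

Finally, if $y_k\to x$ and $\delta>0$, then $y_k\geq x-\delta\one$ for large $k$. Thus $\liminf_kw(y_k)\geq w(x-\delta\one)$, and lower semicontinuity follows.
\end{proof}

\begin{lemma}\label{proj}
For every $y$, the set $\{z\in\cW:z\geq y\}$ has a least element $\bar p(y)$, and $\bar p$ is Borel. The set $D^*$ is reflecting, and its map $p$ satisfies
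\begin{equation}\label{pprop}
p(y)=\lim_{\delta\downarrow0}\bar p(y-\delta\one),\qquad w(p(y))=w(\bar p(y))=w(y).
\end{equation}
For $d=1$, $D^*$ is the support of the measure $\mathrm{d}w$.
\end{lemma}

\begin{proof}
Let $L:=\{z\geq y:w(z)\leq w(y)\}$, on which $w=w(y)$. This set is closed by Lemma \ref{exist}, and bounded because $C\cdot z\leq w(z)$. For $z\in L$ and $z'\geq y$ we have $w(z\wedge z')=w(z)$, so submodularity gives
\begin{equation}\label{join}
w(z\vee z')\leq w(z').
\end{equation}
In particular $L$ is closed under $\vee$. A maximizer of $C\cdot z$ over $L$ is therefore the greatest element of $L$. Call it $\bar p(y)$; by maximality it belongs to $\cW$. If $z'\in\cW$ and $z'\geq y$, then \eqref{join} forces $\bar p(y)\vee z'=z'$. So $\bar p(y)$ is the least point of $\cW$ above $y$, and $\bar p$ is nondecreasing.

Since $L=\{z:y\leq z\leq\bar p(y)\}$, the $i$th coordinate of $\bar p(y)-y$ is the supremum of the rationals $s\geq0$ with $w(y+se_i)=w(y)$, where $e_i$ is the $i$th unit vector. Hence $\bar p$ is Borel.

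The limit in \eqref{pprop} exists by monotonicity, belongs to $D^*$, and lies between $y$ and $\bar p(y)$. Let $z\in D^*$ with $z\geq y$, and take $z_k\in\cW$ converging to $z$. For large $k$ we have $z_k\geq y-\delta\one$, hence $z_k\geq\bar p(y-\delta\one)$. So $z$ lies above the limit. This proves that $D^*$ is reflecting and that \eqref{pprop} holds.

For $d=1$, points of $\cW$ clearly lie in the support of $\mathrm{d}w$. Conversely, if $w(y)<w(z)$, then $\bar p(y)\in\cW\cap[y,z)$.
\end{proof}

\section{Verification of optimality}\label{sec_ver}

\begin{theorem}\label{main}
Let $X$ be any L\'evy process in $\R^d$, and let Assumption \ref{A1} hold. For every $x\in\R^d$, the process $R^{D^*}$ is a.s.\ finite and the reflection strategy $\pi^{D^*}$ is optimal from $x$.

For fixed $x$, it is the only optimal strategy, up to indistinguishability, for Lebesgue-almost every $C\in(0,\infty)^d$. For $d=1$ there are at most countably many exceptional $C$.
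\end{theorem}

Throughout this section, $p$ and $\bar p$ are the maps of Lemma \ref{proj}.

\subsection{A lower bound for the value function}
We need only the elementary half of the dynamic programming principle.

\begin{lemma}\label{tail}
For every starting point, strategy $\pi$ and bounded stopping time $T$,
\[
\E\big[e^{-qT}\big(v(U^\pi_T)+C\cdot R^\pi_T\big)\big]\leq\E\Big[\int_T^\infty e^{-qs}\big(f(U^\pi_s)+qC\cdot R^\pi_s\big)\diff s\Big].
\]
\end{lemma}

\begin{proof}
First let $T=t$ be constant. For $r=t$ and for rational $r>t$, write $R^\pi_r$ a.s.\ as a Borel function of $(X_s)_{s\leq r}$, and freeze the path on $[0,t]$. By Fubini's theorem, for almost every frozen path, the right limits of these functions make $R^\pi_{t+\cdot}-R^\pi_t$ a strategy for the independent copy $X_{t+\cdot}-X_t$ of $X$. Its cost from $U^\pi_t$ is at least $v(U^\pi_t)$. So the inequality holds conditionally on $\cF_t$, and hence for stopping times with finitely many values. A general $T$ is a decreasing limit of such times. Right-continuity of the paths, lower semicontinuity of $v$ and Fatou's lemma finish the proof.
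\end{proof}

The next result is the rigorous form of \eqref{idea}.

\begin{proposition}\label{key}
For all $x\in\R^d$ and $t\geq0$,
\begin{equation}\label{keyineq}
v(x)\geq\E\Big[\int_0^te^{-qs}f\big(p(x+X_s)\big)\diff s+e^{-qt}v(x+X_t)\Big].
\end{equation}
\end{proposition}

\begin{proof}
For Borel $\phi\geq0$, write $Q_h\phi(y):=e^{-qh}\E[\phi(y+X_h)]$.

\emph{Step 1.} Fix $y$, put $z:=\bar p(y)$, and let $R$ be optimal from $z$. The variable $R_0$ is a.s.\ constant, and $w(z)=J(z+R)\geq w(z+R_0)$ by \eqref{wJ}. Since $z\in\cW$, we get $R_0=0$.

Because $w(z)=w(y)$, the strategy $R':=z-y+R$ is optimal from $y$. Its controlled process is $U=z+X+R$, and $U_s\to z$ as $s\downarrow0$. Monotonicity of $w$ gives $v(U_h)+C\cdot R'_h\geq v(y+X_h)$. By Lemma \ref{tail}, therefore,
\[
v(y)\geq\E\Big[\int_0^he^{-qs}f(U_s)\diff s\Big]+Q_hv(y),\qquad h>0.
\]
Using lower semicontinuity of $f$ and Fatou's lemma, we obtain for every $y$
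\begin{equation}\label{dini}
Q_hv(y)\leq v(y),\qquad\liminf_{h\downarrow0}\frac{v(y)-Q_hv(y)}{h}\geq f(\bar p(y)).
\end{equation}

\emph{Step 2.} By \eqref{dini}, the function $\alpha(s):=Q_sv(x)$ is finite and nonincreasing. At each point where it is differentiable, Fatou's lemma gives
\[
-\alpha'(s)=\lim_{h\downarrow0}Q_s\Big(\frac{v-Q_hv}{h}\Big)(x)\geq Q_s(f\circ\bar p)(x).
\]
By Lebesgue's theorem on monotone functions, $\alpha$ is differentiable almost everywhere and $\alpha(0)-\alpha(t)\geq-\int_0^t\alpha'(s)\diff s$. This is \eqref{keyineq} with $\bar p$ in place of $p$.

\emph{Step 3.} Apply Step 2 at $x-\delta\one$ and let $\delta\downarrow0$. The left-hand side tends to $v(x)$ by Lemma \ref{exist}. On the right-hand side, use \eqref{pprop}, lower semicontinuity of $f$ and $v$, and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Consider the scheme \eqref{scheme} for $D=D^*$, and write $\Delta R^n_{t_k}:=p(V_k)-V_k$. By \eqref{pprop}, $v(V_k)=C\cdot\Delta R^n_{t_k}+v(U^n_{t_k})$. No control is applied in $(t_k,t_{k+1})$, so Proposition \ref{key} and the independence of increments give
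\[
e^{-qt_k}v(V_k)\geq e^{-qt_k}C\cdot\Delta R^n_{t_k}
+\E\Big[\int_{t_k}^{t_{k+1}}e^{-qs}f(p(U^n_s))\diff s+e^{-qt_{k+1}}v(V_{k+1})\,\Big|\,\cF_{t_k}\Big].
\]
All terms are nonnegative and $V_0=x$. Iterating over $k$, we find
\begin{equation}\label{approx}
v(x)\geq\E\Big[\int_0^\infty e^{-qs}\big(f(p(U^n_s))+qC\cdot R^n_s\big)\diff s\Big],\qquad n\geq1.
\end{equation}
Monotone convergence yields $\E\int_0^\infty qe^{-qs}C\cdot R^{D^*}_s\diff s\leq v(x)$, so $R^{D^*}$ is a.s.\ finite. By Lemma \ref{least}(ii), $R^n_s\to R^{D^*}_s$ and $p(U^n_s)\to U^{D^*}_s$ for almost every $s$. Lower semicontinuity of $f$ and Fatou's lemma now turn \eqref{approx} into $v(x)\geq v_{\pi^{D^*}}(x)$. This proves optimality.

As a function of $C\in(0,\infty)^d$, $v(x)$ is a finite infimum of affine functions. It is thus concave, and differentiable outside a null set, which is countable if $d=1$. At a point of differentiability, every optimal $R$ satisfies $\E\int_0^\infty qe^{-qs}R_s\diff s=\nabla_Cv(x)$. If $R$ and $R'$ are optimal, then so is $R\wedge R'$, by \eqref{sub}. The three integrals coincide, and right-continuity gives $R=R\wedge R'=R'$. \qed

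\section{Barrier cases}\label{sec_barrier}

Now let $d=1$. Let $(\gamma,\sigma,\Pi)$ be the triplet of $X$, so that
\[
\cL u(y)=\gamma u'(y)+\frac{\sigma^2}{2}u''(y)+\int\big(u(y+z)-u(y)-u'(y)z1_{\{|z|<1\}}\big)\Pi(\mathrm{d}z).
\]
Write $y^-:=(-y)\vee0$. To decide when a barrier is optimal, we add the following.

\begin{assump}\label{A2}
We have $\E[X_1^-]<\infty$. The function $f$ is finite and continuous, and for some constant $K$,
\begin{equation}\label{growth}
f(y)\leq K(1+f(z)+z-y),\qquad0\leq y\leq z.
\end{equation}
\end{assump}

Without the first condition, every barrier strategy has infinite cost. Condition \eqref{growth} holds if $f$ is convex, Lipschitz, bounded, or eventually nondecreasing. It does not restrict the rate of growth.

Let $\eq$ be an independent exponential time of rate $q$, and put
\[
S:=\sup_{t\leq\eq}X_t,\qquad I:=\inf_{t\leq\eq}X_t,\qquad F(y):=\E[f(y+S)],\qquad\Phi(y):=F(y)/q+Cy.
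\]
The next two lemmas are proved in the appendix.

\begin{lemma}\label{vb}
Under Assumption \ref{A2}, $\E|I|<\infty$ and $F$ is finite and continuous. For each $b\in\R$ the following hold.
\begin{enumerate}
\item The function $v_b$ is continuous and
\begin{equation}\label{formula}
v_b(x)=\E\big[\Phi((x+I)\vee b)\big]-C(x+\E[I]),\qquad x\in\R.
\end{equation}
\item For some constant $K_b$ we have $v_b(y)\leq K_b(1+v(y)+y^-)$ for all $y$.
\item For every $n$, $\int_{|z|\geq1}\sup_{|y|\leq n}v_b(y+z)\,\Pi(\mathrm{d}z)<\infty$.
\end{enumerate}
\end{lemma}

By (iii), the part of $\cL v_b$ that comes from $|z|\geq1$ is a continuous function. The rest of $\cL$ is convolution with a compactly supported distribution. Hence $\cL v_b$ is a distribution on $\R$, and $\cL$ commutes with mollification. On $(-\infty,b)$, where $v_b$ is affine, $\cL v_b$ is a continuous function given by the pointwise formula.

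For $r,t>0$, let $\tau_{r,t}:=t\wedge\inf\{s:|X_s|>r\}$.

\begin{lemma}\label{local}
Let Assumption \ref{A2} hold, let $O$ be open, let $\phi$ be continuous, and let $r>0$. Suppose that
\begin{equation}\label{mean}
v_b(y)\leq\E\Big[\int_0^\tau e^{-qs}\phi(y+X_s)\diff s+e^{-q\tau}v_b(y+X_\tau)\Big]
\end{equation}
for all $y\in O$ and $\tau=\tau_{r,t}$, $t>0$. Then $(\cL-q)v_b+\phi\geq0$ on $O$ as a distribution.
\end{lemma}

We shall also use the following consequence of the strong Markov property. If $\tau$ is a bounded stopping time and $y+X_s\geq b$ for $s<\tau$, then
\begin{equation}\label{markov}
v_b(y)=\E\Big[\int_0^\tau e^{-qs}f(y+X_s)\diff s+e^{-q\tau}v_b(y+X_\tau)\Big].
\end{equation}

\begin{theorem}\label{barrier}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $b\in\R$. The barrier strategy at $b$ is optimal from every starting point if and only if
\begin{enumerate}
\item[(a)] $x\mapsto\E[\Phi((x+I)\vee b)]$ is nondecreasing, and
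\item[(b)] $(\cL-q)v_b(y)+f(y)\geq0$ for all $y<b$.
\end{enumerate}
Both conditions hold if $\Phi$ is nonincreasing on $(-\infty,b]$ and nondecreasing on $[b,\infty)$.
\end{theorem}

\begin{proof}
\emph{Necessity.} If $v=v_b$, then (a) is the monotonicity of $w$. The strategy that waits until $\tau_{r,t}$ and then reflects at $b$ costs at least $v$. This gives \eqref{mean} with $\phi=f$, and Lemma \ref{local} gives (b).

\emph{Sufficiency.} Assume (a) and (b), and put $g:=(\cL-q)v_b+f$. By \eqref{markov} and Lemma \ref{local}, $g\geq0$ on $(b+r,\infty)$ for every $r>0$. Thus $g\geq0$ on $\R\setminus\{b\}$, and we next examine the point $b$.

By (a), $v_b(y)\geq v_b(b)+C(b-y)$, with equality for $y\leq b$. Multiply this affine function by a smooth compactly supported cutoff with values in $[0,1]$ that equals one on $[b-1,b]$. As $v_b\geq0$, the product $\ell$ satisfies $\ell\leq v_b$ on $\R$, with equality on $[b-1,b]$. Let $\kappa$ bound $|(\cL-q)\ell|$ on $\R$ and $f$ on $[b-1,b+1]$.

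Take $|y-b|<1/2$ and $\tau=\tau_{1/2,t}$, and let $\tau':=\tau\wedge\inf\{s\geq0:y+X_s\leq b\}$. Apply \eqref{markov} at $\tau'$. On $\{\tau'<\tau\}$ we have $y+X_{\tau'}\in[b-1,b]$, so there Dynkin's formula for $\ell$ gives
\[
e^{-q\tau'}v_b(y+X_{\tau'})\leq\E\Big[\int_{\tau'}^\tau\kappa e^{-qs}\diff s+e^{-q\tau}v_b(y+X_\tau)\,\Big|\,\cF_{\tau'}\Big].
\]
Hence \eqref{mean} holds with $\phi=\kappa$. By Lemma \ref{local}, $g+\kappa$ is a nonnegative distribution near $b$, and therefore a measure. So $g$ is locally a signed measure with $g(\{b\})\geq0$. We conclude that $g\geq0$ on $\R$.

Let $u_\varepsilon$ and $f_\varepsilon$ be the convolutions of $v_b$ and $f$ with a smooth probability density supported in $[0,\varepsilon]$. Then $(\cL-q)u_\varepsilon+f_\varepsilon\geq0$. By (a), $u_\varepsilon'\geq-C$ and $u_\varepsilon\leq v_b+C\varepsilon$. Let $v_\pi(x)<\infty$ and $T_n:=n\wedge\inf\{t:|U^\pi_t|>n\}$. It\^o's formula gives
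\begin{equation}\label{ito}
u_\varepsilon(x)\leq\E\Big[\int_0^{T_n}e^{-qt}f_\varepsilon(U^\pi_t)\diff t+C\int_{[0,T_n]}e^{-qt}\diff R^\pi_t+e^{-qT_n}u_\varepsilon(U^\pi_{T_n})\Big].
\end{equation}
Here the stochastic integrals are martingales, by Lemma \ref{vb}(iii) and because $|U^\pi_{t-}|\leq n$ for $0<t\leq T_n$. Letting $\varepsilon\downarrow0$ and using Lemma \ref{vb}(ii), we get
\[
v_b(x)\leq v_\pi(x)+K_b\,\E\big[e^{-qT_n}\big(1+v(U^\pi_{T_n})+(U^\pi_{T_n})^-\big)\big].
\]
As $n\to\infty$ we have $T_n\to\infty$, and the term containing $v$ vanishes by Lemma \ref{tail}. Since $\E|I|<\infty$, we also have
\begin{equation}\label{trans}
\E\big[e^{-qT_n}(U^\pi_{T_n})^-\big]\leq\E\Big[\int_{T_n}^\infty qe^{-qt}\Big(x+\inf_{s\leq t}X_s\Big)^-\diff t\Big]\longrightarrow0.
\end{equation}
Therefore $v_b(x)\leq v_\pi(x)$.

\emph{The last assertion.} Condition (a) is immediate. For $a<b$, the function $G(z):=\Phi(z\vee a)-\Phi(z\vee b)$ is bounded, nonnegative and nonincreasing. By \eqref{formula} and the lack of memory of $\eq$, for $\tau=\tau_{r,t}$,
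\[
(v_a-v_b)(y)=\E[G(y+I)]\geq\E\Big[1_{\{\tau<\eq\}}G\Big(y+\inf_{\tau\leq s\leq\eq}X_s\Big)\Big]=\E\big[e^{-q\tau}(v_a-v_b)(y+X_\tau)\big].
\]
Subtracting this from \eqref{markov} for the barrier $a$ gives \eqref{mean} with $\phi=f$ on $(a+r,\infty)$. Since $a$ is arbitrary, Lemma \ref{local} gives (b).
\end{proof}

Together with Remark \ref{normal}, which leaves $\rho+C$ unchanged, the next result contains the main theorem of \cite{NY}.

\begin{corollary}\label{convex}
Let $X$ be any real L\'evy process, let $C>0$, and let $f:\R\to[0,\infty)$ be convex with $f'_+(-\infty)<-Cq$. If $v$ is finite, then $b^*$ in \eqref{bstar} is finite and $v=v_{b^*}$.
\end{corollary}

\begin{proof}
Convexity gives $f(y)\leq f(0)\vee f(z)$ for $0\leq y\leq z$, hence \eqref{growth}. Also $f(y)\geq Cqy^--k$ for some $k$, so $f(U^\pi_t)+qCR^\pi_t\geq Cq(x+X_t)^--k$. As $v$ is finite, $\E[X_t^-]<\infty$ for some $t>0$, and hence for all $t$ \cite[Theorem 25.3]{Sato}. So Assumption \ref{A2} holds. By monotone convergence, the convex function $\Phi$ has right derivative $\rho+C$, with limits $f'_+(-\infty)/q+C<0$ and $f'_+(\infty)/q+C>0$. Thus $b^*$ is finite and minimizes $\Phi$, and Theorem \ref{barrier} applies.
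\end{proof}

We can also identify the exact substitute for the convexity of $f$. Values $C\leq0$ are understood as in Remark \ref{normal}.

\begin{corollary}\label{allC}
Let $\E|X_1|<\infty$. Let $f\geq0$ be continuous and satisfy \eqref{growth}, with $F$ finite and $f(y)/|y|\to\infty$ as $|y|\to\infty$. The following are equivalent.
\begin{enumerate}
\item For every $C\in\R$, some barrier strategy is optimal from all starting points.
\item The function $F=\E[f(\cdot+S)]$ is convex.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $f$ has affine minorants of every slope, and $\E[S]<\infty$. Hence $F$ is superlinear, and Remark \ref{normal} applies for every $C$. The normalization changes $\Phi$ by a constant. It preserves \eqref{growth}, because $1+\tilde f$ and $1+f$ are comparable. By \eqref{growth}, $F$ is locally bounded, so the computation of \eqref{formula} in the appendix shows that $v\leq v_b<\infty$. Theorem \ref{barrier} now shows that (ii) implies (i).

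Assume (i). Write $\Phi_C$ for $\Phi$, and let $b(C)$ be an optimal barrier. Taking $x$ very negative in \eqref{formula} shows that $b(C)$ minimizes $\Phi_C$. Suppose that $F$ exceeds its convex envelope at some $y_0$. By superlinearity, a supporting line of the envelope at $y_0$ touches $F$ on both sides of $y_0$. Let its slope be $-qC_0$, and let $b_1<y_0<b_2$ be the least and greatest minimizers of $\Phi_{C_0}$.

For $C>C_0$ we have $b(C)\leq b_1$. As $C\downarrow C_0$, the points $b(C)$ stay bounded and their limit points minimize $\Phi_{C_0}$, so $b(C)\to b_1$. Passing to the limit in $v_{b(C)}\leq v_{b_2}$ gives
\[
\E\big[\Phi_{C_0}((x+I)\vee b_1)-\Phi_{C_0}((x+I)\vee b_2)\big]\leq0,\qquad x\in\R.
\]
The integrand is nonnegative, and it is positive when $x+I$ is near $y_0$. For suitable $x$ this has positive probability, a contradiction.
\end{proof}

\begin{example}
Let $\E[X_1^2]<\infty$ and $f(y)=y^2+a(1+\cos\omega y)$, with $a,\omega>0$. This cost is convex exactly when $a\omega^2\leq2$. By Corollary \ref{allC}, barriers are optimal for every $C$ exactly when $a\omega^2|\E[e^{i\omega S}]|\leq2$. For standard Brownian motion, this reads $a\omega^2\leq2\sqrt{1+\omega^2/(2q)}$.
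\end{example}

\section{Non-barrier cases}\label{sec_sharp}

Smoothness of the cost does not simplify the set $D^*$.

\begin{theorem}\label{sharp}
Let $d=1$, $\E[X_1^-]<\infty$ and $q,C>0$. Let $D$ be the closure of an open set $O$ that is bounded below and contains a half-line. There is a Lipschitz $C^\infty$ function $f\geq0$ for which $D^*=D$ and every optimal strategy keeps the state in $D$. If $D$ is not a half-line, no barrier strategy is optimal from all starting points.
\end{theorem}

\begin{proof}
Choose smooth functions $\theta,g\geq0$ with $\{\theta>0\}=O$ and $\{g>0\}=\R\setminus D$, such that $\theta=C$ near $+\infty$ and $g=1$ near $-\infty$. Let $u$ be a primitive of $\theta-C$. It has slope $-C$ near $-\infty$ and is constant near $+\infty$. Thus $u$ is bounded below, and $\cL u$ is smooth, Lipschitz and bounded above. After adding a constant to $u$, we may assume that $u\geq0$ and $(q-\cL)u\geq0$. Put $f:=(q-\cL)u+g$.

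Apply It\^o's formula to $u$ as in \eqref{ito}. Since $u'\geq-C$ and $u(y)$ is at most a multiple of $1+y^-$, \eqref{trans} gives, for every strategy $\pi$,
\begin{equation}\label{gap}
v_\pi(x)\geq u(x)+\E\Big[\int_0^\infty e^{-qt}g(U^\pi_t)\diff t\Big].
\end{equation}
Equality holds for the strategies $R^n$ of \eqref{scheme} associated with $D$, because they act only by jumps across intervals on which $u'=-C$.

As $D$ contains some $[b,\infty)$, Lemma \ref{least} gives $R^D\leq R^b<\infty$, and $g(U^n_t)\to g(U^D_t)=0$ for almost every $t$. By bounded convergence, $v=u$. Hence $w'=\theta$, and $D^*=D$ by Lemma \ref{proj}. By \eqref{gap} and right-continuity, an optimally controlled process stays in $D$.

Finally, suppose that the barrier $b$ is optimal from all starting points. Then $[b,\infty)\subset D$. Also $w$ is constant on $(-\infty,b]$, so $D\subset[b,\infty)$.
\end{proof}

\begin{remark}
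The hypotheses of Theorem \ref{main} cannot simply be dropped, even for $X\equiv0$. If $f=1_{(-\infty,0]}$, which is not lower semicontinuous, then $v(0)=0$ is not attained. The same happens for $C=0$ and $f(y)=e^{-y}$. For $d=2$ and $C=(1,1)$, the cost $f(y)=2q(1-y_1-y_2)^+$ is convex but not submodular. Here $D^*=\{y_1+y_2\geq1\}$, and from the origin there is no least strategy keeping the state in $D^*$.
\end{remark}

\section{Concluding remarks}\label{sec_concl}

On the line, optimality of the least reflection needs only lower semicontinuity and a well-posed problem. Convexity serves to make $D^*$ a half-line, and even for that purpose the relevant function is $\E[f(\cdot+S)]$ and not $f$ itself.

In the barrier cases the value is explicit by \eqref{formula}. In general, $D^*$ is defined through $v$, and we have no closed formula for it. It would be useful to find conditions on $f$ and $\Pi$ that bound the number of its components. Two-sided control with nonconvex costs is not covered here either, since the approximation \eqref{scheme} then ceases to be monotone.

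\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{vb}}
Removing the jumps of $X$ of size at least one lowers the path and leaves an integrable L\'evy process. The supremum of the modulus of such a process over $[0,1]$ is integrable \cite[Theorem 25.18]{Sato}. Summing over unit intervals gives $\E|I|<\infty$.

By the Wiener--Hopf factorization and duality \cite[Theorem 6.15 and Lemma 3.5]{Kyp}, $S':=X_{\eq}-I$ is independent of $I$ and has the law of $S$. For compound Poisson processes, this follows by adding a drift and letting it tend to zero.

By continuity of $f$, \eqref{growth} holds for $b\leq y\leq z$ with a constant depending on $b$. Compare $y+X_t$ with the state $y+X_t+R_t$ under an optimal strategy. This gives a constant $K'_b$ with
\begin{equation}\label{free}
\E\big[f(y+X_{\eq});\ y+X_{\eq}\geq b\big]\leq K'_b(1+v(y)),\qquad y\in\R.
\end{equation}
Choose $m$ with $\bP(I\geq-m)>0$. On this event,
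\[
y\leq y+S'\leq y+m+X_{\eq}\leq y+S'+m.
\]
So \eqref{growth}, \eqref{free} and independence give $F(y)<\infty$. Continuity of $F$ follows from \eqref{growth} and dominated convergence.

(i) Under the barrier strategy, the state at time $\eq$ is $S'+((x+I)\vee b)$, and $R^b_{\eq}=((x+I)\vee b)-x-I$. Hence
\[
v_b(x)=q^{-1}\E\big[f\big(S'+((x+I)\vee b)\big)\big]+C\,\E[R^b_{\eq}],
\]
which is \eqref{formula} by independence. Since $(x+I)\vee b\in[b,x\vee b]$, continuity follows by bounded convergence.

(ii) Splitting according to whether $y+I\geq b$, we get
\[
v_b(y)\leq q^{-1}\E\big[f(y+X_{\eq});\ y+X_{\eq}\geq b\big]+F(b)/q+C\,\E[(b-y-I)^+].
\]
Now use \eqref{free}.

(iii) We have $\int_{z\leq-1}|z|\Pi(\mathrm{d}z)<\infty$ and $v(y)\leq v(y')+C(y'-y)$ for $y\leq y'$. By (ii), it therefore suffices to show that $\int_{z\geq1}v(n+z)\Pi(\mathrm{d}z)<\infty$. Let $X'$ be $X$ with its jumps of size at least one removed, and choose $m$ with $\bP(|X'_1|\leq m)>0$. If $|X'_1|\leq m$ and there is exactly one such jump in $[0,1]$, of size $z$, then $v(n+z)\leq v(n+m+X_1)+2Cm$. The right-hand side is integrable by Proposition \ref{key}. The removed jumps are independent of $X'$, and the claim follows. \qed

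\subsection{Proof of Lemma \ref{local}}
Let $\eta\geq0$ be smooth and compactly supported, and let $y-\operatorname{supp}\eta\subset O$. The time $\tau_{r,t}$ does not depend on the starting point. Averaging \eqref{mean} therefore gives the same inequality at $y$ for $v_b*\eta$ and $\phi*\eta$. By Lemma \ref{vb}(iii), the function $\psi:=(\cL-q)(v_b*\eta)+\phi*\eta$ is continuous, and Dynkin's formula applies up to $\tau_{r,t}$. It gives
\[
\E\Big[\int_0^{\tau_{r,t}}e^{-qs}\psi(y+X_s)\diff s\Big]\geq0.
\]
Divide by $t$ and let $t\downarrow0$. Bounded convergence yields $\psi(y)\geq0$. Every nonnegative test function on $O$ has the form $\eta(y-\cdot)$, so the lemma follows. \qed

\end{document}
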